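\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\SALI}{\mathrm{SALI}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\begin{document}

\title{Detecting chaos by the SALI method beyond the exponential law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The use of the Smaller Alignment Index (SALI) as a chaos indicator rests on the law $\SALI\propto e^{-(\sigma_1-\sigma_2)t}$, which gives no rate of decay when the two largest Lyapunov exponents coincide. We settle this case for every smooth Hamiltonian with 3 degrees of freedom, on any compact regular energy surface. On each ergodic component with $\sigma_1=\sigma_2>0$ the SALI is, in probability, at most $e^{-\delta\sqrt t}$, or at most $C/t$, or of order one. No decay slower than $1/t$ is possible, and all three rates are attained. Failure of the first bound forces an exact degeneracy on a dense family of periodic orbits, and a single suitable periodic orbit excludes the third case. When $\sigma_1>\sigma_2$ we prove that, on nonuniformly hyperbolic components without this degeneracy, the prefactor of the exponential law fluctuates by at least $e^{\delta\sqrt t}$. We assume no uniform hyperbolicity and no rate of mixing, so arbitrarily sticky orbits are allowed. The two main theorems hold on nonuniformly hyperbolic components with any number of degrees of freedom, provided $\sigma_2>\sigma_3$.
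\end{abstract}

\section{Introduction}
\label{intro}

A chaos indicator can be trusted only as far as its behavior on chaotic orbits is known. In Hamiltonian systems such knowledge is hard to obtain, because a chaotic orbit may stay near regions of ordered motion for very long times. The same effect slows the convergence of the Lyapunov exponents $\sigma_1\ge\sigma_2\ge\dots$ computed by the method of Benettin et al.\ \cite{BGGS}.

The Smaller Alignment Index (SALI) of Skokos \cite{S01} avoids the computation of these limits by following the angle between two deviation vectors. Skokos, Antonopoulos, Bountis and Vrahatis \cite{SABV} replaced the local expansion rates by their averages and found that, for chaotic orbits,
\begin{equation}
\SALI(t)\approx c\,e^{-(\sigma_1-\sigma_2)t}. \label{law}
\end{equation}
This law was later extended to more deviation vectors \cite{SBA,SM}, and was recently reexamined for maps and flows in \cite{RLA}. Its logarithmic form,
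\begin{equation}
R(t):=\ln\SALI(t)+(\sigma_1-\sigma_2)t=o(t), \label{rem}
\end{equation}
holds almost surely, by Oseledets' theorem applied to lengths and areas \cite{BGGS}.

Two questions remain. If $\sigma_1=\sigma_2>0$, Eq.~(\ref{rem}) does not say whether the SALI detects chaos at all. If $\sigma_1>\sigma_2$, it does not say whether $c$ in Eq.~(\ref{law}) may be treated as a constant. In the present paper we answer both questions for orbits that are typical for the Liouville measure.

In Sec.~\ref{Ap} we define the index and state the results. In Sec.~\ref{Behavior} we prove the two main theorems. In Sec.~\ref{Dist} we show how a periodic orbit can guarantee decay, and we give examples proving that the rates are sharp. Earlier work is compared with ours in Sec.~\ref{Compare}, and Sec.~\ref{Summary} collects the conclusions.

\section{The SALI in Hamiltonian systems}
\label{Ap}

Let $H$ be a $C^\infty$ Hamiltonian with $n\ge2$ degrees of freedom, $X$ its vector field and $\phi^t$ its flow. Let $M$ be a compact connected component of an energy surface, containing no equilibrium. The bounded energy surfaces of both models in \cite{SABV} are of this kind. The exponents satisfy $\sigma_{2n+1-i}=-\sigma_i$ and $\sigma_n=0$.

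By Pesin's theorem \cite{P}, the set where $\sigma_{n-1}>0$ is, up to a null set, a countable union of ergodic components of positive Liouville measure. We call the normalized measure $\mu$ on one of them a {\it hyperbolic component}. For $n=2$ these components contain almost every chaotic orbit. For $n=3$ they contain almost every chaotic orbit with $\sigma_1=\sigma_2$.

Two deviation vectors evolve as $w_i(t)=D\phi^t(x)w_i$. With $\hat w_i=w_i(t)/\|w_i(t)\|$, the index is
\[
\SALI(t)=\min\{\|\hat w_1+\hat w_2\|,\ \|\hat w_1-\hat w_2\|\}.
\]
We draw $x$ from $\mu$, and $w_1,w_2$ independently and uniformly from the unit sphere of the $2n$-dimensional tangent space. The resulting probability is $\PP$. We write $Z_t=O_P(1)$ if $\lim_{K\to\infty}\limsup_{t\to\infty}\PP(|Z_t|>K)=0$. We say that $Z_t$ is {\it spread} if
\[
\lim_{\delta\to0}\ \limsup_{t\to\infty}\ \sup_{z\in\mathbb R}\PP\big(|Z_t-z|\le\delta\sqrt t\,\big)=0.
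\]
Adding a deterministic function of $t$, or a term $O_P(1)$, preserves this property.

We call $\mu$ {\it rigid} if its support contains compact invariant sets $K_1\subset K_2\subset\dots$ with the following properties. Each $K_j$ is transitive and has dense periodic orbits, their union is dense in the support, and {\it every} ergodic measure on every $K_j$ has exactly the same value of $\sigma_1-\sigma_2$ as $\mu$. In particular all periodic orbits in these sets share that value.

\begin{theorem}\label{T1}
Let $\mu$ be a hyperbolic component with $\sigma_1=\sigma_2>\sigma_3$. Exactly one of the following holds.
\begin{itemize}
\item[(S)] Stretched exponential decay: for every $\epsilon>0$ there is $\delta>0$ such that $\PP(\SALI(t)\le e^{-\delta\sqrt t})\ge1-\epsilon$ for all large $t$.
\item[(P)] Power decay: (S) fails, but $t\,\SALI(t)=O_P(1)$.
\item[(N)] No decay: $\ln\SALI(t)=O_P(1)$.
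\end{itemize}
In cases (P) and (N), $\mu$ is rigid.
\end{theorem}

For $n=3$ we have $\sigma_3=0$. Hence Eq.~(\ref{rem}) and Theorem~\ref{T1} together cover almost every chaotic orbit, with no further assumption on $H$.

\begin{theorem}\label{T2}
Let $\mu$ be a hyperbolic component, and suppose that $n=2$ or that $\sigma_1>\sigma_2>\sigma_3$. Then $R(t)$ is spread unless $\mu$ is rigid. If $\sigma_1>\sigma_2>\sigma_3$ and $R(t)$ is not spread, then $R(t)=O_P(1)$.
\end{theorem}

Thus on a non-rigid component no curve describes the SALI to within a factor $e^{o(\sqrt t)}$, even if the constant in front depends on the orbit and on the deviation vectors.

A hyperbolic periodic orbit is {\it homoclinically related} to $\mu$ if its stable and unstable manifolds cross transversally the unstable and stable manifolds, respectively, of a set of orbits of positive $\mu$-measure.

\begin{theorem}\label{T3}
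Let $n=3$ and let $\mu$ be a hyperbolic component with $\sigma_1=\sigma_2$. If some periodic orbit homoclinically related to $\mu$ has multipliers $|\lambda_1|>|\lambda_2|>1$, then $t\,\SALI(t)=O_P(1)$.
\end{theorem}

\section{The behavior of the SALI for chaotic motion}
\label{Behavior}

We cut the orbit into excursions with independent labels, along which the tangent dynamics depends regularly on the other labels. Their durations have a finite mean but possibly no higher moment, so no central limit theorem is available. Instead we insert two fixed loops at many places and count the resulting orbits. Below, $C$ and $\theta\in(0,1)$ denote constants which may increase from line to line.

\subsection{Reduction to singular values}

\begin{lemma}\label{L1}
If $s_1\ge s_2\ge\dots$ are the singular values of $D\phi^t(x)$, then $\ln\SALI(t)=-\ln(s_1/s_2)+O_P(1)$.
\end{lemma}

\begin{proof}
If $\vartheta\in[0,\pi/2]$ is the angle between the two lines, then $\SALI=2\sin(\vartheta/2)$ lies between $\sin\vartheta$ and $\sqrt2\sin\vartheta$. Let $e_1,e_2$ be the first two right singular vectors. Since $\sin\vartheta=\|\hat w_1\wedge\hat w_2\|$,
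\[
|\langle w_1\wedge w_2,e_1\wedge e_2\rangle|\ \le\ \frac{s_1}{s_2}\sin\vartheta\ \le\ \frac1{|\langle w_1,e_1\rangle\langle w_2,e_1\rangle|}.
\]
Both bounds are almost surely positive and finite, and their laws do not depend on $x$ or $t$.
\end{proof}

\subsection{Symbolic description of a component}
\label{coding}

We use two known results. The first is the coding theorem of Lima, Mongez and Nascimento \cite[Main Theorem in its detailed form, and Theorem 1.1]{LMN}, which extends \cite{Sa,BCL}.

\medskip\noindent{\bf (I)} {\it Consider a smooth flow without fixed points on a closed manifold, and an ergodic measure whose only zero exponent is in the flow direction. There are an irreducible countable Markov shift $(\Sigma,T)$, a H\"older roof $r$ bounded away from $0$ and $\infty$, and a H\"older semiconjugacy from the suspension to the flow, such that the measure has an ergodic lift. The semiconjugacy is finite-to-one on a set carrying all invariant probabilities. At every coded point the linear Poincar\'e flow has an invariant splitting $N^s\oplus N^u$, exponentially contracted forward and backward respectively, and H\"older on the symbolic space. One may also require that a given homoclinically related periodic orbit lifts.}

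\medskip
The second is due to Buzzi and Sarig \cite{BS}; see \cite[Theorem 3.1]{LLS}.

\medskip\noindent{\bf (II)} {\it An equilibrium measure on $\Sigma$ of a bounded H\"older potential with finite pressure has marginal $h\xi$ on the futures $(y_0,y_1,\dots)$. Here $h$ and $\xi$ are a fixed function and a fixed measure of the transfer operator of a bounded H\"older function $\varphi$, and $\ln h$ is uniformly H\"older on cylinders of length one.}

\medskip
Let $\hat M$ be the bundle of flags $V_1\subset V_2\subset V_{n-1}$ in $TM$, where indices are dimensions. We omit $V_1$ if $\sigma_1=\sigma_2$, and keep only $V_1$ if $n=2$. The derivative defines a smooth flow on $\hat M$. Lift $\mu$ to $\hat\mu$ by taking for $V_i$ the sum of the Oseledets spaces of $\sigma_1,\dots,\sigma_i$. Each exponent along the fibers is an exponent of a later quotient of the flag minus an exponent of an earlier one, so it is negative. Hence (I) applies to $\hat\mu$. Let $\nu$ be the corresponding $T$-invariant probability on $\Sigma$.

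By irreducibility, $\dim N^u=n-1$ on all of $\Sigma$. Take any ergodic measure on $\Sigma$. Its image in $M$ is hyperbolic, so it has $n-1$ positive exponents by symplectic symmetry. Its fiber exponents must therefore be negative. Consequently,
\begin{equation}
V_i\ \text{carries the $i$ largest exponents of every ergodic measure on }\Sigma. \label{top}
\end{equation}

The logarithmic Jacobian on $N^u$ over the time $r(y)$ is bounded and H\"older. Finite-to-one maps preserve entropy. So Ruelle's inequality bounds the entropy of every invariant probability on $\Sigma$ by the integral of this function, and Pesin's formula gives equality for $\nu$. Thus $\nu$ is an equilibrium measure, and (II) applies.

The quotients of the flag have H\"older frames over $\Sigma$, chosen separately on the cylinders of a fixed large length. Using $D\phi^{r(y)}$, define a bounded H\"older function $q(y)$ and a bounded H\"older $2\times2$ matrix $A(y)$, with $|\det A|=1$, as follows.
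\begin{itemize}
\item If $\sigma_1=\sigma_2$, then $q=0$ and $A$ is the action on $V_2$, rescaled by a scalar.
\item If $\sigma_1>\sigma_2>\sigma_3$, then $A=I$ and $q$ is the logarithmic expansion on $V_1$ minus that on $V_2/V_1$.
\item If $n=2$, then $q$ is the logarithmic expansion on $V_1$, and $A$ is the action on $V_1^\perp/V_1$ in symplectic frames. Here $\perp$ is the symplectic complement in the four-dimensional tangent space.
\end{itemize}
Write $A^k(y)$, $k\in\mathbb Z$, for the products along an orbit of $T$. In all cases both exponents of $A$ vanish for $\nu$.

Let $q_{[t]}$ and $A_{[t]}$ be the sum and the product over the symbols traversed during $[0,t]$. The angles between the Oseledets spaces at $\phi^t x$ have a law independent of $t$. Hence, up to $O_P(1)$, the $\ln s_i$ can be computed separately in each Oseledets space, or in the corresponding quotient. Lemma~\ref{L1} gives in all three cases
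\begin{equation}
\ln\SALI(t)=-q_{[t]}+\kappa\ln\|A_{[t]}\|+O_P(1), \label{basic}
\end{equation}
where $\kappa=1$ for $n=2$ and $\kappa=-2$ otherwise.

\subsection{Independent excursions}
\label{exc}

Suppose $A,q,r$ vary by at most $C\theta^k$ on sequences that agree for $|i|\le k$. Fix $\alpha>0$ with $e^{2\alpha}\theta<1$. Choose $N$ such that $\ell=N^{-1}\ln\|A^N\|\ge0$ has mean less than $\alpha/4$. Cutting a product into blocks of length $N$ and averaging over the $N$ possible offsets gives
\[
\ln\|A^k(y)\|\le C+\sum_{0\le j<k}\ell(T^jy).
\]
Recode $\Sigma$ so that the symbol $y_0$ records the old symbols with $|i|\le L$, where $L$ is large. For a symbol $v$ put $\psi(v)=\sup_{y_0=v}\ell(y)-\alpha$. Then $\psi+\alpha$ is nonnegative and has mean less than $\alpha/2$. By the maximal ergodic inequality, each of the conditions
\begin{equation}
\sum_{0\le j<k}\psi(y_j)\le0\quad(k\ge1),\qquad\qquad \sum_{-k\le j<0}\psi(y_j)\le0\quad(k\ge1) \label{cut}
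\end{equation}
has probability greater than $1/2$. So for some symbol $v$, the set $Y$ of sequences with $y_0=v$ which satisfy both conditions has positive measure. Since $\|(A^k)^{-1}\|=\|A^k\|$,
\begin{equation}
\|A^k(y)\|\le Ce^{\alpha|k|}\qquad(y\in Y,\ k\in\mathbb Z), \label{bunch}
\end{equation}
with $C$ independent of $L$.

Consider the admissible words which begin with $v$, can be followed by $v$, and whose partial sums of $\psi$ are at most $0$ and at least their total sum. Call such a word a {\it bridge} if it is not a concatenation of two such words. The points of $Y$ that return infinitely often in both directions are exactly the two-sided concatenations of bridges, and the returns occur exactly at the junctions. So the first return map is a full shift on the bridges.

\begin{lemma}\label{L2}
The flow with the measure $\mu$ is a factor of a suspension, with integrable roof, over a Bernoulli shift $(\cA^{\mathbb Z},\Theta)$ with a countable alphabet. Each letter is a finite string of bridges, and each single bridge is a letter.
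\end{lemma}

\begin{proof}
By (II), the conditional probability of a past word $u$ given the future $y^+$ is $e^{\varphi_{|u|}(uy^+)}h(uy^+)/h(y^+)$, where the subscript denotes a Birkhoff sum. Hence two futures sharing $k\ge1$ symbols give conditional laws of the past whose ratio lies within $\exp(\pm C\theta^k)$.

Let $h_Y(y^+)$ be $h(y^+)$ times the conditional probability of the second condition in (\ref{cut}). It follows that $\ln h_Y$ is bounded and H\"older on $\{y_0=v\}$. Under $\nu$ restricted to $Y$, the conditional probability of a bridge $\beta$ given all later bridges is
\[
g(\beta\,|\,y^+)=e^{\varphi_{|\beta|}(\beta y^+)}\,h_Y(\beta y^+)/h_Y(y^+)>0.
\]
For futures sharing $k\ge0$ bridges, these probabilities have ratios within $\exp(\pm C\theta^k)$.

We now use the regeneration theorem of Comets, Fern\'andez and Ferrari \cite[Sec.~4]{CFF}, with time reversed. Put $a_k=\inf_u\sum_\beta\inf_{z}g(\beta|uz)$, where $u$ ranges over strings of $k$ bridges. Their theorem states that, if $\prod_{k\ge0}a_k>0$, the process can be cut at the times of a stationary renewal process into independent, identically distributed blocks. In their construction $\beta$ is a block with positive probability whenever $\inf_z g(\beta|z)>0$. Here $a_k\ge\exp(-C\theta^k)$, so the theorem applies. We take the blocks as letters. Their mean duration is finite by Kac's formula.
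\end{proof}

There are at least two letters, because $\mu$ has positive entropy. Fix a letter $a$. From now on words are words in $\cA$, and $\eta,\eta'\in\cA^{\mathbb N}$ are futures. We write $f_m$ and $B_m$ for sums and products over $m$ letters. Call $f:\cA^{\mathbb N}\to\mathbb R$ {\it regular} if it is constant on the sequences beginning with $a$, and
\[
|f_m(w\eta')-f_m(w\eta)|\le C\theta^k
\]
whenever $|w|=m$ and $\eta,\eta'$ share their first $k\ge0$ letters. Regular functions need not be integrable.

\begin{lemma}\label{L3}
Up to bounded coboundaries, the sums of $r$ and $q$ over a letter are regular functions $\tau$ and $f$, with $\inf\tau>0$. After a bounded change of frame, the product of $A$ over a letter is a matrix $B(\eta)$ which is constant on the sequences beginning with $a$ and satisfies, with $w,\eta,\eta'$ as above,
\begin{equation}
\|B_m(w\eta')B_m(w\eta)^{-1}-I\|\le\min\{C\theta^k,\ 1/10\}. \label{reg}
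\end{equation}
Moreover, some probability on the projective line is preserved by all the matrices $B(\eta)$.
\end{lemma}

\begin{proof}
We use holonomies, as in \cite{BGV,V}. For $y,y'\in Y$ with the same future put
\[
H^s_{y,y'}=\lim_{k\to+\infty}A^k(y')^{-1}A^k(y).
\]
By (\ref{bunch}), consecutive terms differ by at most $Ce^{2\alpha k}\theta^{k+L}$. So the limit exists and lies within $C\theta^L$ of $I$, with $C$ independent of $L$. For points with the same past define $H^u$ by letting $k\to-\infty$. Holonomies compose and commute with the cocycle. They are H\"older in their endpoints, since the approximants converge exponentially and have H\"older constants growing at most exponentially.

Write $\omega=(\omega^-,\eta)\in\cA^{\mathbb Z}$, and let $(a^-,a^\infty)$ be the constant sequence. We use the frame
\[
E(\omega)=H^s_{(a^-,\eta),\,\omega}\ H^u_{(a^-,a^\infty),\,(a^-,\eta)}.
\]
In this frame the stable holonomies equal $I$, so the cocycle $B$ depends only on $\eta$. The unstable holonomies become $\hat H_{\omega,\omega'}=E(\omega')^{-1}H^u_{\omega,\omega'}E(\omega)$, and equal $I$ when the common past is $a^-$. Therefore
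\[
B_m(w\eta')B_m(w\eta)^{-1}=\hat H_{(a^-w,\eta),\,(a^-w,\eta')}.
\]
The right side equals $I$ for $w=a$. It is within $C\theta^k$ of $I$ because $E$ is H\"older, and within $1/10$ of $I$ if $L$ is large. The same construction for the scalar cocycles $e^r$ and $e^q$ gives $\tau$ and $f$. The coboundary is small for large $L$, so $\inf\tau>0$.

For the last claim, take an invariant probability of the projective action over the Bernoulli measure, with conditional measures $\rho_\omega$. Ledrappier's invariance principle \cite{L} states that, for a log-integrable cocycle with equal exponents which depends only on the future, $\rho_\omega$ also depends only on the future. So $\rho_\omega=\rho(\eta)$ almost surely. The same principle with past and future exchanged gives
\[
\rho(\eta')=\big(\hat H_{(\omega^-,\eta),(\omega^-,\eta')}\big)_*\rho(\eta)
\]
for almost every $(\omega^-,\eta,\eta')$. Fixing a typical $(\omega^-,\eta)$ shows that $\rho$ has a continuous version. For this version the identity holds everywhere, and taking $\omega^-=a^-$ shows that $\rho$ is constant. By continuity, every $B(\eta)$ preserves it.
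\end{proof}

We use $\tau$ as the roof, which changes the suspension only by an isomorphism. Let $f_{[t]}$ and $B_{[t]}$ refer to the letters completely traversed during $[0,t]$. The two incomplete excursions contribute $O_P(1)$, by stationarity. Hence $\tau_{[t]}=t+O_P(1)$, and Eq.~(\ref{basic}) holds with $f,B$ in place of $q,A$.

\subsection{A lower bound for the fluctuations}

The next lemma is a two-parameter form of the chain argument for the Littlewood--Offord problem \cite{E}. The second parameter lets us work at a fixed physical time without any moment condition on $f$.

\begin{lemma}\label{L4}
Let $f$ and $b$ be any regular functions. If $f$ is not a constant multiple of $\tau$, then $f_{[t]}-\ln(1+|b_{[t]}|)$ is spread. In particular $f_{[t]}$ is spread.
\end{lemma}

\begin{proof}
{\it Reduction.} Let $\PP_0$ be the Bernoulli measure on futures. The time $s$ until the first junction, and the future $\eta$ from there on, have joint density at most $1/\int\tau$ with respect to $ds\times\PP_0$. Both $s$ and the time elapsed at $t$ since the last junction are $O_P(1)$. It is therefore enough to show that, for each $K\ge1$, the event
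\begin{equation}
\exists m:\quad t-K\le\tau_m\le t,\qquad |f_m-\ln(1+|b_m|)-z|\le\delta\sqrt t \label{event}
\end{equation}
has $\PP_0$-probability tending to zero, uniformly in $z$, as $t\to\infty$ and then $\delta\to0$.

{\it Two loops.} Put $\Phi=(\tau,f)$ and $\mathbf v(w)=\Phi_{|w|}(wa^\infty)$. Suppose all the vectors $\mathbf v(w)$ were collinear. Then, for some $c$, we would have $f=c\tau$ on the dense set of sequences $wa^\infty$, and hence everywhere. So there are words $W_1,W_2$ for which $\mathbf v_j=\mathbf v(W_j)$ are linearly independent.

Inserting $W_j$ in the middle of a block $a^{2p}$ changes any sum of $\Phi$ across this block by
\begin{equation}
\mathbf v_j+O(\theta^p), \label{ins}
\end{equation}
whatever the rest of the sequence. Indeed, the total contribution of the letters before the block changes by $O(\theta^p)$. The $2p$ letters $a$ and the later letters contribute as before, and $W_j$ contributes $\mathbf v_j+O(\theta^p)$. Likewise, the sums of $b$ change by a bounded amount. Fix $p>|W_1|,|W_2|$ so large that the error in (\ref{ins}) is much smaller than the least singular value of the matrix $(\mathbf v_1,\mathbf v_2)$.

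{\it Switches.} Choose a letter $a'\ne a$, and put $u_0=a^{2p}a'$ and $u_j=a^pW_ja^pa'$ for $j=1,2$. None of these three words is a prefix of another. Cut the sequence into pieces, ending a piece as soon as it equals one of the three words or is no longer a prefix of any. The pieces are independent and identically distributed.

For a small $\pi_0>0$, a piece can be sampled as follows. With probability $\pi_0$ for each $j=1,2$ it is a {\it switch of type $j$}, equal to $u_0$ or $u_j$ according to a fair coin. Otherwise it is drawn from the remaining distribution.

Take the first $J=\lfloor\gamma t\rfloor$ switches of each type. If $\gamma>0$ is small, the ergodic theorem and (\ref{ins}) show that, with probability tending to one, they all end before time $t/2$ for all values of their coins. We condition on everything except these $2J$ coins, and assume that this event holds.

Sample the coins of type $j$ by ordering the $J$ switches uniformly at random and setting exactly the first $k_j$ of them to $u_j$. Here $k_1,k_2$ are independent binomial variables with parameters $J$ and $1/2$. We condition on the two orderings too. Each value of $\mathbf k=(k_1,k_2)$ has probability at most $C/t$. For $\Lambda\ge1$, the box $|k_j-J/2|\le\Lambda\sqrt t$ has probability at least $1-C/\Lambda^2$.

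{\it Counting.} The letters after the last of these switches do not depend on $\mathbf k$. For a position $i$ in this common tail, let $\Phi^{(i)}(\mathbf k)$ be the sum of $\Phi$ from the beginning of the sequence to that position. By (\ref{ins}) and the choice of $p$,
\begin{equation}
C^{-1}|\mathbf k-\mathbf k'|\le|\Phi^{(i)}(\mathbf k)-\Phi^{(i)}(\mathbf k')|\le C|\mathbf k-\mathbf k'|. \label{lip}
\end{equation}
Since $\inf\tau>0$, the upper bound shows that at most $C(\Lambda\sqrt t+K)$ positions satisfy the first condition in (\ref{event}) for some $\mathbf k$ in the box.

Fix such a position. Across the box the sum of $b$ varies by at most $C\Lambda\sqrt t$, so the logarithm in (\ref{event}) varies by $O(\ln t)$. For large $t$, (\ref{event}) therefore confines $\Phi^{(i)}(\mathbf k)$ to a rectangle with sides $K$ and $3\delta\sqrt t$. By the lower bound in (\ref{lip}), this leaves at most $CK\delta\sqrt t$ values of $\mathbf k$.

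Altogether, the probability of (\ref{event}) is at most $CK\Lambda\delta+C/\Lambda^2+o(1)$, where $C$ does not depend on $K,\Lambda,\delta,z$. Let $\delta\to0$ and then $\Lambda\to\infty$.
\end{proof}

\subsection{Equal exponents: proof of Theorem \ref{T1}}

Here $\ln\SALI(t)=-2\ln\|B_{[t]}\|+O_P(1)$. If the products $B_m$ are uniformly bounded, (N) holds.

Suppose they are unbounded. A probability on the projective line preserved by an unbounded set of matrices with $|\det|=1$ is supported on one or two points \cite{F}. By Lemma~\ref{L3}, all $B(\eta)$ therefore preserve one line or a pair of lines.

Record the sign of $\det B$ and, in the second case, whether $B$ exchanges the lines. This defines a homomorphism to $\{\pm1\}^2$. A matrix exchanging two lines has trace zero, so by (\ref{reg}) the image of $B(\eta)$ depends only on the first letter. Regroup the letters into minimal strings with trivial image. These strings are independent and identically distributed, with finite mean length, and the flow is a factor of the suspension over them. One of $a$ and $aa$ is a new letter; it takes the role of $a$, and regularity and (\ref{reg}) persist. The products remain unbounded, since any word acquires trivial image after appending one of finitely many words.

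In a fixed basis we now have
\begin{equation}
B=\pm\begin{pmatrix}e^{d/2}&b\\0&e^{-d/2}\end{pmatrix}, \label{tri}
\end{equation}
and $d$ is regular by (\ref{reg}). If $d=c\tau$, then $c=0$ because the exponents of $B$ vanish. Two cases remain.

If $d\not\equiv0$, then $d_{[t]}$ is spread by Lemma~\ref{L4}. Since $\|B_{[t]}\|^2\ge e^{|d_{[t]}|}$, (S) holds.

If $d\equiv0$, then $b$ is additive and regular, and $b\not\equiv0$. Either $b=c\tau$ with $c\ne0$, so that $b_{[t]}=ct+O_P(1)$, or $b_{[t]}$ is spread by Lemma~\ref{L4}. Now $\|B_{[t]}\|^2$ is comparable to $1+b_{[t]}^2$. In both situations, therefore, $t\,\SALI(t)=O_P(1)$.

This proves the trichotomy. It also shows that (N) holds exactly when the $B_m$ are uniformly bounded.

If (S) fails, the products are either bounded or, up to sign, triangular and unipotent. Let $K_j\subset M$ be the union of the orbits coded by sequences in the first $j$ letters. It is a continuous image of a suspended finite full shift, so it is compact and transitive, with dense periodic orbits. The $K_j$ lie in the support of $\mu$ and their union is dense in it, since the Bernoulli measure has full support. On these sequences $\|B_m\|\le C_jm$. Every ergodic measure on $K_j$ lifts to the finite shift, and so has equal exponents on $V_2$. By (\ref{top}) these are its two largest exponents. Hence $\mu$ is rigid. \qed

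\subsection{Distinct exponents: proof of Theorem \ref{T2}}

Let $f$ be as in Lemma~\ref{L3}. If $\sigma_1>\sigma_2>\sigma_3$, then $\ln\SALI(t)=-f_{[t]}+O_P(1)$.

If $n=2$ there is also the term $\ln\|B_{[t]}\|$, which describes the shear between neighboring energy surfaces. If the $B_m$ are unbounded, we obtain the form (\ref{tri}) as before. The field $X$ gives a nonzero invariant measurable section of $V_1^\perp/V_1$. By ergodicity, its second coordinate is either almost surely nonzero or almost surely zero. The logarithm of the modulus of its second coordinate, or of its first coordinate respectively, exhibits $d$ as a measurable coboundary. So $d_{[t]}=O_P(1)$, and Lemma~\ref{L4} forces $d\equiv0$.

In every case, then, there is a regular $b$, possibly zero, with
\[
\ln\SALI(t)=-f_{[t]}+\ln(1+|b_{[t]}|)+O_P(1).
\]
By Lemma~\ref{L4}, $R(t)$ is spread unless $f=c\tau$. In that case the ergodic theorem gives $c=\sigma_1-\sigma_2$. By (\ref{top}), every ergodic measure on the sets $K_j$ defined above has the same difference $c$, so $\mu$ is rigid. If also $\sigma_2>\sigma_3$, then $b=0$ and $R(t)=O_P(1)$. \qed

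\section{Distinguishing between the decay laws}
\label{Dist}

\subsection{A criterion from one periodic orbit: proof of Theorem \ref{T3}}

The idea of surrounding a distorting orbit segment by long undistorted ones is taken from Butler's work on uniformly hyperbolic systems \cite{B}.

For $n=3$ and $\sigma_1=\sigma_2$ no flag is needed. We apply (I) on $M$ itself, so that the given periodic orbit lifts, and we use $N^u$ in place of $V_2$. The two bundles are measurably isomorphic by projection along $X$, so Sec.~\ref{Behavior} applies unchanged. The lifted orbit is periodic, with period word $\zeta$ in $\Sigma$. The product $A_\zeta$ along it has eigenvalues of different moduli.

Suppose that (N) holds. Then the $B_m$ are bounded. Since every bridge is a letter, the products of $A$ between any two junctions of any concatenation of bridges are uniformly bounded.

Since $\psi$ has negative mean, some bridge $\beta$ has negative $\psi$-sum. Choose words $u,u'$, with $u$ beginning with $v$, such that $u\zeta u'v$ is admissible. Given $j$, take $i$ so large that the partial sums of $\psi$ along
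\[
\beta^i\,u\,\zeta^j\,u'\,\beta^i
\]
stay between the total sum and $0$. This word is then a string of bridges. Extend it by repeating $\beta$ in both directions.

The estimates for $H^u$ and its approximants use only the second condition in (\ref{cut}), and those for $H^s$ use only the first. They show that the product along each displayed copy of $\beta^i$ differs by a bounded factor from the corresponding product along the periodic sequence $\dots\beta\beta\dots$. The latter product is bounded. So the product along the middle part $u\zeta^ju'$ is bounded independently of $j$.

On the other hand, the matrices along the $j$ copies of $\zeta$ lie in any prescribed neighborhood of $A_\zeta$, apart from a bounded number at each end. Matrices close enough to $A_\zeta$ preserve and expand a common cone. So the middle product grows exponentially in $j$. This contradiction excludes (N), and Theorem~\ref{T1} gives the claim. \qed

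\subsection{Sharpness of the results}

The suspension of a symplectic map $F$ of $\mathbb T^{2n-2}$ is an energy surface with $n$ degrees of freedom: take for $H$ the momentum conjugate to the suspension coordinate. The two added directions are neither stretched nor sheared. If $F$ is Anosov, the whole surface is one hyperbolic component.

Let $Q=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with eigenvalues $\lambda>1$ and $\lambda^{-1}$ and orthonormal eigenvectors $e_u,e_s$. Let $G$ be a smooth area-preserving Anosov perturbation of $Q$ which has two periodic orbits with different exponents. Its logarithmic expansion obeys the central limit theorem with a variance $\Delta^2>0$, and its Liouville exponent satisfies $\sigma(G)<\ln\lambda$ \cite{Bo}. Below, $\mathcal N$ is a standard normal variable, and we use Lemma~\ref{L1} throughout.

\medskip\noindent{\it The scale in Theorem \ref{T2}.} For $F=G$, the variable $R(t)/\sqrt t$ converges in law to $\Delta\mathcal N$.

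\medskip\noindent{\it Case (S).} For $F=G\times G$ we have $\ln(s_1/s_2)=|D_t|+O(1)$, where $D_t$ is the difference of the two logarithmic expansions. Hence $-\ln\SALI(t)/\sqrt t$ converges in law to $\sqrt2\,\Delta|\mathcal N|$.

By Atkinson's theorem \cite{At}, $D_t$ almost surely returns to a bounded interval infinitely often. Also, $\SALI(t)$ is eventually at least a positive multiple of $s_2/s_1$, because the unstable components of $w_1,w_2$ are linearly independent. So $\limsup\SALI(t)>0$ almost surely, and the bounds in Theorem~\ref{T1} cannot be replaced by almost sure bounds.

\medskip\noindent{\it Case (P).} Let $F(\mathbf q,\mathbf p)=(Q\mathbf q,\ Q^{-1}(\mathbf p+\nabla U(\mathbf q)))$ with $U=\cos2\pi q_1$. This map is symplectic and Anosov. In the coordinates $(\delta\mathbf q\cdot e_u,\ \delta\mathbf p\cdot e_s)$ on its unstable plane, the derivative is
\[
\lambda\begin{pmatrix}1&0\\c\cos2\pi q_1&1\end{pmatrix},\qquad c=-4\pi^2(e_u)_1(e_s)_1\ne0.
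\]
The functions $\cos2\pi(Q^j\mathbf q)_1$ are orthogonal, so their sums obey the central limit theorem with variance $1/2$. Thus $\ln\SALI(t)=-\ln t+O_P(1)$.

\medskip\noindent{\it Case (N).} For $F=Q\times Q$ the ratio $s_1/s_2$ is bounded.

\medskip\noindent{\it The condition $\sigma_2>\sigma_3$ cannot be dropped from Theorem \ref{T1}.} By continuity of $\sigma(G)$ we may arrange that $j\sigma(G)=i\ln\lambda$ for positive integers $i,j$. For $F=G^j\times Q^i\times Q^i$ we have $n=4$ and $\sigma_1=\sigma_2=\sigma_3$. Moreover $\ln(s_1/s_2)=\max(D_t,0)+O(1)$, where $D_t$ is now the centered logarithmic expansion of the first factor. Asymptotically, the SALI is of order one with probability $1/2$ and stretched exponentially small with probability $1/2$. None of (S), (P), (N) holds.

\section{Comparison with other results}
\label{Compare}

The formulas of \cite{SABV,SBA,SM,RLA} describe the exponential rate of decay of alignment indices on chaotic orbits. For two vectors and $\sigma_1=\sigma_2$ this rate is zero, and the usual remedy is to follow more vectors. Theorem~\ref{T1} shows that two vectors still detect chaos, except in case (N). It also bounds the first time $t_\epsilon$ at which the SALI falls below a small threshold $\epsilon$. For $n=3$ the complete list is as follows; the last three rows hold in probability.

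\begin{center}
\begin{tabular}{lll}
\hline
Case & $\SALI(t)$ & $t_\epsilon$ as $\epsilon\to0$\\
\hline
$\sigma_1>\sigma_2$ & $e^{-(\sigma_1-\sigma_2)t+o(t)}$ & $\sim|\ln\epsilon|/(\sigma_1-\sigma_2)$\\
(S) & at most $e^{-\delta\sqrt t}$ & at most $C|\ln\epsilon|^2$\\
(P) & at most $C/t$ & at most $C/\epsilon$\\
(N) & of order one & may be infinite\\
\hline
\end{tabular}
\end{center}

That cocycles with equal exponents have conformal, diagonal or triangular measurable normal forms is due to Thieullen \cite{Th} and to Arnold, Cong and Oseledets \cite{ACO}. These results hold over any ergodic system and give no rates. Kalinin and Sadovskaya \cite{KS} obtained continuous normal forms under uniform assumptions on the dynamics. Viana \cite{V} used holonomies over nonuniformly hyperbolic systems to show that equal exponents are exceptional among cocycles. Lemma~\ref{L3} follows this line of work. What we add are the sharp universal rates, valid however long the orbits stick.

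Central limit theorems are known for Anosov flows \cite{R}, and for nonuniformly hyperbolic flows under moment conditions on the return time \cite{MT}. Gou\"ezel \cite{G} characterized the convergence in law of Birkhoff sums for Gibbs--Markov maps. Where such theorems apply, they give the law of the fluctuations and not only their size. Theorem~\ref{T2} needs no information on return times, and it includes the shear that enters the SALI for $n=2$.

\section{Summary}
\label{Summary}

We have studied the SALI on chaotic orbits beyond the accuracy of the exponential law, with the following results.

\begin{itemize}
\item If $\sigma_1=\sigma_2>\sigma_3$ on a hyperbolic component, the SALI is, in probability, at most $e^{-\delta\sqrt t}$, at most $C/t$, or of order one. Each rate is attained for the Liouville measure of a smooth Hamiltonian. With the exponential law, this covers almost every chaotic orbit with 3 degrees of freedom.

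\item The stretched exponential bound holds unless the component is rigid. With 3 degrees of freedom, one homoclinically related periodic orbit with unstable multipliers of different moduli guarantees at least the bound $C/t$.

\item If $n=2$ or $\sigma_1>\sigma_2>\sigma_3$, the logarithm of the prefactor in Eq.~(\ref{law}) fluctuates on a scale of at least $\sqrt t$ on every non-rigid hyperbolic component. This scale is optimal.

\item The theorems apply to whichever hyperbolic components a system has. We do not prove that a specific model, such as the H\'enon--Heiles system, has such components, or that they are non-rigid.
\end{itemize}

\end{document}
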